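\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\mathrm{Re}\,}
\begin{document}
\begin{center}
{\bf LOCAL SYMMETRIES OF THE DIRAC-K\"AHLER EQUATION\\
IN EXTERNAL ELECTROMAGNETIC AND GRAVITATIONAL FIELDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The symmetry $SO(4,2)\times U(1)$ of the charged Dirac-K\"ahler field is known
from the study of transformations without derivatives in flat space-time. We
find all local symmetries, of any order and not necessarily linear, and all
local conservation laws of the massive field in generic external fields, in
every dimension $n\geq 4$ and every signature. In four-dimensional space-time,
apart from the addition of a solution, the symmetry group of the action is
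exactly $U(2,2)$ in an electromagnetic field, $O(2,2)\times O(2,2)$ in a
gravitational field, and $U(1)\times\R$ when both are present. There are,
respectively, 16, 12 and 2 quadratic conserved currents. The same holds, order
by order, for generic solutions of the Maxwell, Einstein and Einstein-Maxwell
equations. For the free field we show that a semisimple algebra of local
internal symmetries has dimension at most 120, and that $so(8,8)$ attains this
bound.
\end{abstract}

\section{Introduction}

Inhomogeneous differential forms give a description of fermions that can be
carried over to a lattice or to a triangulated space-time. The field equation,
due to Ivanenko and Landau [1] and to K\"ahler [2], reads
\begin{equation}
(d-\delta+m)\Phi=0 . \label{dk}
\end{equation}
In four flat dimensions it consists of four Dirac equations [3]. The fate of
the symmetry that mixes them, once the geometry is curved, is still being
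studied, for example on dynamical triangulations [4].

Kruglov [5] showed that the Lagrangian of the charged tensor field, minimally
coupled to an electromagnetic field, is invariant under $SO(4,2)\times U(1)$,
which is locally $U(2,2)$, and derived the sixteen Noether currents. A recent
treatment is [6]. This group is found among constant matrices in flat space. In
curved space the algebraic splitting into Dirac equations fails in general
[7-10]. Two questions remain. Are there further symmetries containing
derivatives of the field? Can such transformations restore, in a gravitational
field, what the curvature has broken?

For a general curved background, symmetry operators with derivatives have been
studied at low orders. First-order operators were treated for the Dirac
equation in [11], where it is noted that the construction does not extend to
$d-\delta$, and for $p$-form fields in [12]. Second-order operators were
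classified for massless fields in [13] and for the massive Dirac equation in
[14]. For geodesics, Kruglikov and Matveev [15] proved that a generic metric
has no nontrivial polynomial integral of any degree. We know of no
classification in all orders for Eq.~(\ref{dk}) in generic external fields,
with or without field equations imposed on the background.

Here we give such a classification. For generic backgrounds the result is as
follows.
\begin{center}
\begin{tabular}{lccc}
\hline
external & real dimension of the & group of the action & quadratic\\
field & symmetry algebra & ($n=4$, Lorentzian) & currents\\
\hline
electromagnetic & $2^{n+1}$ & $U(2,2)$ & 16\\
gravitational & $8n$ & $O(2,2)\times O(2,2)$ & 12\\
both & $4$ & $U(1)\times\R$ & 2\\
\hline
\end{tabular}
\end{center}
The first line says that the group and currents of [5] are complete in all
orders. The second gives the group that replaces them in curved space. The
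listed symmetries are easy to construct and exist in every background of the
given type. The new statement is that generically there are no others.

Several ideas of the proof come from earlier work. Genericity is expressed by
the rank of a matrix depending on the jets of the background, as in [15]. The
requirement that a symmetry commute with scattering is that of Coleman and
Mandula [16], and the exponential form of minimal three-point amplitudes is
familiar from [17, 18]. We combine them to show that a symmetry which survives
the first-order coupling to plane waves must be Lorentz covariant.

Section 2 contains the definitions and the determining equations. The
symmetries and currents are constructed in Section 3. Plane waves are treated
in Section 4, and completeness is proved in Section 5. Section 6 extends it to
nonlinear symmetries and to all local conservation laws. The free field is the
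subject of Section 7, and consequences are collected in Section 8. Appendix A
analyzes the determining equations, and Appendix B describes the power series
solutions of the Einstein-Maxwell equations.

Throughout, space-time is oriented and has dimension $n\geq4$. The metric $g$
has any signature, and $\eta$ is its constant diagonal form. The Lorentzian
signature is $(-+++)$. The mass $m$ is real and nonzero, the charge is absorbed
in the potential $A$, and the field components commute. A formal solution is a
solution in power series at a point.

\section{First- and second-order formulations}

We regard complex forms as elements of the Clifford algebra $Cl$, with
$v\Phi=v\wedge\Phi+\iota_v\Phi$ for a covector $v$. With $\gamma^\mu=dx^\mu$,
the equation in external fields is
\begin{equation}
\cD\Phi=0,\qquad \cD=D+m,\qquad D=\gamma^\mu(\nabla_\mu-iA_\mu), \label{eq}
\end{equation}
and $D=d-\delta$ at $A=0$. Let $\ddagger$ be the antilinear anti-automorphism
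of $Cl$ that changes the sign of real covectors, and let $(\Psi,\Phi)$ be the
scalar part of $\Psi^\ddagger\Phi$. Then
\begin{equation}
\nabla_\mu(\Psi,\gamma^\mu\Phi)=(\Psi,\cD\Phi)-(\cD\Psi,\Phi). \label{green}
\end{equation}
The Lagrangian is $\mathcal{L}=-\re(\Phi,\cD\Phi)$. A dagger denotes the formal
adjoint for $\re(\cdot,\cdot)$, so that $\cD^\dagger=\cD$.

A \emph{symmetry operator} is a real-linear differential operator $P$ with
smooth coefficients such that $\cD P=Q\cD$ for some differential operator $Q$.
It is \emph{trivial} if $P=R\cD$. Modulo trivial ones, symmetry operators form
an associative algebra $\cS$, with the involution $P^*=Q^\dagger$. Classes with
$P^*=-P$ are those having a representative that changes $\mathcal{L}$ by a
divergence. We call $\{P\in\cS: P^*P=1\}$ the \emph{group of the action}.

Let $u$ and $\Phi_-$ be the even and odd parts of $\Phi$, and put
$z=\Phi_-+Du/m$. Up to a divergence in $\mathcal{L}$,
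\begin{equation}
\cD\Phi=\cD z-\frac1m Lu,\qquad
\mathcal{L}=-m(z,z)+\frac1m\re(u,Lu),\qquad L=D^2-m^2 . \label{second}
\end{equation}
Thus Eq.~(\ref{eq}) is equivalent to $z=0$, $Lu=0$, in the manner of the
second-order form of the Dirac equation [19]. The algebra $\cS$ is also the
symmetry algebra of $L$ on even forms. By the \emph{order} of a symmetry we mean
its order as an operator on $u$.

To include antilinear operators we treat $u$ and its complex conjugate as
independent. The field then takes values in $Cl^0\otimes\C^2$, where $Cl^0$ is
the even subalgebra, and $A$ is replaced by $AZ$ with $Z=\mathrm{diag}(1,-1)$.
The complex-linear symmetries of this doubled system form the complexification
of $\cS$. The doubled system is used in the rest of this section, in Sections 4
and 5, and in Appendix A.

Choose coordinates with $g(0)=\eta$, and refer forms to the orthonormal frame
given by the symmetric square root of $g$. The operator $L$ has the scalar
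leading part $g^{\mu\nu}\partial_\mu\partial_\nu$. Division by $L$ with respect
to $\partial_n^2$ brings any operator of order at most $r$, modulo operators
$RL$, to a unique \emph{normal form}
\begin{equation}
P=\sum_{j=0}^{r}c_j(x,\partial). \label{normal}
\end{equation}
Here the matrix $c_j$ is homogeneous of degree $j$ in $\partial$ and at most
linear in $\partial_n$. Let $\cE(c)$ be the normal form of $LP$. The determining
equations are $\cE(c)=0$. We write $L_0$ and $\cE_0$ for the empty background
$g=\eta$, $A=0$. The following properties are proved in Appendix A.

(a) There is a finite list $w$ of the coefficients of $c$ and their derivatives
which, for every solution, determines all other derivatives linearly. It obeys
a linear system $\partial_\mu w=\Gamma_\mu(x)w$.

(b) Formal solutions at the origin correspond one-to-one to vectors $w(0)$ in a
fixed finite-dimensional space $W$ that satisfy $\mathcal{M}w(0)=0$. The matrix
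$\mathcal{M}$ has infinitely many rows. Each entry is a polynomial in finitely
many Taylor coefficients of $g-\eta$ and $A$.

(c) Let $\Sigma$ be a finite set of complex vectors containing $0$, and let $c$
be a formal series. If $\cE_0(c)$ is a sum of polynomials times $e^{iqx}$ with
$q\in\Sigma$, then so is $c$. In particular, the symmetry operators of $L_0$
have polynomial coefficients.

\section{Symmetry groups and conserved currents}

For each kind of external field we construct an algebra $\cA\subset\cS$ and
find its real dimension $\kappa$. Let $R_a\Phi=\Phi a$ be right Clifford
multiplication. It commutes with $\cD$ when the form $a$ is parallel, and
$R_a^\dagger=R_{a^\ddagger}$. The value of a formal solution at a point is
arbitrary, so $R_a$ is nontrivial for $a\neq0$.

In flat space with any $A$, all constant complex forms $a$ are allowed. They give
the algebra $\cA_{em}$ of [5], with $\kappa=2^{n+1}$. For arbitrary $g$ and $A$
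we can take $a=\alpha+\beta\omega$, where $\omega$ is the volume form and
$\alpha,\beta\in\C$. This gives $\cA_{em+gr}$, with $\kappa=4$.

Now let $A=0$ and let $g$ be arbitrary. Denote the degree $k$ part of $\Phi$ by
$\Phi_k$, and put $B_k=\delta\Phi_{k+1}/m$. Equation (\ref{dk}) gives
\begin{equation}
\Phi=\sum_{k=0}^{n-1}\Bigl(B_k-\frac1m dB_k\Bigr),\qquad
\delta dB_k+m^2B_k=0 . \label{proca}
\end{equation}
Conversely, any set of such Proca fields $B_k$ gives a solution. This
decomposition is well known, and its flat form is contained in [5]. The
operators
\begin{equation}
\Pi_k\Phi=-\frac1{m^2}\left(\delta d\Phi_k+d\delta\Phi_{k+1}\right),
\qquad k=0,\dots,n-1,
\end{equation}
are self-adjoint and commute with $\cD$. On solutions $\Pi_k$ selects the $k$th
term of (\ref{proca}), so the $\Pi_k$ are orthogonal idempotents in $\cS$ with
sum $1$. The operator $R_\omega$ commutes with $D$ and sends degree $k$ to
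degree $n-k$. Hence it interchanges $d$ and $-\delta$, and
\begin{equation}
R_\omega\Pi_k=\Pi_{n-1-k}R_\omega . \label{dual}
\end{equation}

The $2n$ operators $\Pi_k$, $R_\omega\Pi_k$ are linearly independent on formal
solutions at any point. To see this, take a $k$-form $b$ at the point and a
formal solution with $\Phi=b$ and $\nabla_\mu\Phi=-m(n-k)^{-1}\gamma_\mu\wedge b$
there. These values satisfy Eq.~(\ref{dk}) and give $\Pi_k\Phi=b$ at the point,
so $\Pi_k\neq0$. By (\ref{dual}), the only possible relation is then between
$\Pi_k$ and $R_\omega\Pi_k$ for $n=2k+1$. It is excluded because $b$ and
$b\omega$ have different degrees.

At $A=0$ complex conjugation $C$ is also a symmetry. Multiplying the $2n$
operators by $1,i,C,iC$, we obtain a basis of an algebra $\cA_{gr}$ with
$\kappa=8n$.

By (\ref{green}), each $P\in\cA$ with $P^*=-P$ gives the conserved current
\begin{equation}
j_P^\mu=\re(P\Phi,\gamma^\mu\Phi). \label{current}
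\end{equation}

In Lorentzian space-time with $n=4$ we have $\omega^2=-1$ and
$\omega^\ddagger=\omega$. On $\cA_{em}\simeq M_4(\C)$ the involution is Dirac
conjugation, and the group is $U(2,2)$. On $\cA_{em+gr}\simeq\C\oplus\C$ it
interchanges the idempotents $(1\pm i\omega)/2$, and the group is
$\C^\times\simeq U(1)\times\R$. In $\cA_{gr}$ the operators
\[
e_{11}=\Pi_k,\quad e_{22}=\Pi_{3-k},\quad e_{21}=R_\omega\Pi_k,\quad
e_{12}=-R_\omega\Pi_{3-k}\qquad(k=0,1)
\]
are the matrix units of two copies of $M_2(\R)$. Since $e_{21}^*=-e_{12}$, the
involution has signature $(1,1)$ on each copy. The operators $1,i,C,iC$ span a
commuting copy of $M_2(\R)$, on which the involution is transposition. Therefore
$\cA_{gr}\simeq M_4(\R)\oplus M_4(\R)$, and the group is $O(2,2)\times O(2,2)$.
One factor acts on the spin $0$ fields and the other on the spin $1$ fields. The
complex-linear subgroup is $U(1,1)\times U(1,1)$.

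\section{Symmetry operators in the field of plane waves}

We now determine which symmetries of the empty background survive a weak plane
wave. Let $\epsilon,q$ be linearly independent complex vectors with
$\epsilon^2=\epsilon\cdot q=q^2=0$. Such pairs exist because $n\geq4$. A
\emph{photon} and a \emph{graviton} are the perturbations
\begin{equation}
A_\mu=t\epsilon_\mu e^{iqx}\qquad\mbox{and}\qquad
g_{\mu\nu}=\eta_{\mu\nu}+t\epsilon_\mu\epsilon_\nu e^{iqx}. \label{waves}
\end{equation}
Both satisfy the linearized field equations. Write $L=L_0+tL_1+O(t^2)$. A
symmetry $P_0$ of $L_0$ \emph{survives} the wave if $P_0+tP_1$ is a symmetry
modulo $t^2$ for some $P_1$ whose coefficients are polynomials times $e^{iqx}$.

\medskip\noindent
{\bf Lemma.} \emph{Let $\Sigma$ be a finite set of vectors. The symmetries of
$L_0$ of order at most $r$ that survive all photons with $q\notin\Sigma$ form a
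space of complex dimension at most $2^{n+1}$. For gravitons the bound is $8n$,
and for photons and gravitons together it is $4$.}
\medskip

We first compute $L_1$. Put $f=\epsilon q$, a Clifford product, so that
$f^2=\epsilon f=0$. For a graviton, to first order, the frame is
$\partial_a-\frac t2\epsilon_ae^{iqx}\epsilon\cdot\partial$ and
$\nabla_\mu\Phi=\partial_\mu\Phi+\frac{it}4\epsilon_\mu e^{iqx}[f,\Phi]$. The
first-order terms of $D$ for a photon and a graviton are therefore
\[
D_1\Phi=-ie^{iqx}\epsilon Z\Phi,\qquad
D_1\Phi=-e^{iqx}\epsilon\Bigl(\frac12\,\epsilon\cdot\partial\Phi
+\frac i4\Phi f\Bigr).
\]
We have $L_1=D_0D_1+D_1D_0$ and
$(p+q)\epsilon+\epsilon p=2\epsilon\cdot p-f$. It follows that
$L_1(\varphi e^{ipx})=e^{i(p+q)x}V(p)\varphi$, where, respectively,
\begin{equation}
V(p)\varphi=(2\epsilon\cdot p-f)Z\varphi,\qquad
V(p)\varphi=\Bigl(\epsilon\cdot p-\frac f2\Bigr)\varphi
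\Bigl(\epsilon\cdot p+\frac f2\Bigr). \label{vertex}
\end{equation}

Let $M$ be the complex mass shell $p^2=-m^2$, an irreducible quadric. Suppose
first that $P_0=X(-i\partial)$ has constant coefficients. Its class in $\cS$ is
determined by the matrix function $X(p)$ on $M$. Since $P_0$ commutes with
$L_0$, survival means
\[
L_0P_1+L_1P_0=P_0L_1+Q_1L_0 .
\]
Apply this to $\varphi e^{ipx}$ with $p\in M$. We can write
$P_1(\varphi e^{ipx})=e^{i(p+q)x}Y(x,p)\varphi$ with $Y$ polynomial in $x$ and
$p$. Then
\begin{equation}
\bigl(\Box+2i(p+q)\cdot\partial-2p\cdot q\bigr)Y=X(p+q)V(p)-V(p)X(p).
\label{born}
\end{equation}
The right side does not depend on $x$. For $p\cdot q\neq0$, the terms of highest
degree in $x$ show that $Y$ does not depend on $x$ either. These $p$ are dense
in $M$, so the same holds on all of $M$. The left side of (\ref{born}) is thus
$-2(p\cdot q)Y$, and
\begin{equation}
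X(p+q)V(p)=V(p)X(p)\qquad\mbox{for } p\in M,\quad p\cdot q=0 . \label{commute}
\end{equation}

Assume also that $\epsilon\cdot p\neq0$, and put
\[
s=1-\frac{f}{2\epsilon\cdot p}
=\exp\Bigl(-\frac{f}{2\epsilon\cdot p}\Bigr)\in Spin(n,\C).
\]
From $[f,p]=-2(\epsilon\cdot p)q$ and $[f,q]=0$ we get $sps^{-1}=p+q$. The
vertices (\ref{vertex}) become $2(\epsilon\cdot p)Zs\varphi$ and
$(\epsilon\cdot p)^2s\varphi s^{-1}$. So each wave acts on the polarization by
the Lorentz transformation that takes $p$ to $p+q$.

Rescale $q$. All but finitely many multiples of $q$ avoid $\Sigma$, so by
continuity (\ref{commute}) holds for all of them, and $s$ runs over the whole
subgroup $e^{\tau f}$. For photons the limit $\tau\to0$ gives $XZ=ZX$, and $Z$
can be cancelled. We arrive at
\begin{equation}
X(sps^{-1})=\rho(s)X(p)\rho(s)^{-1}, \label{cov}
\end{equation}
where $\rho(s)\varphi=s\varphi$ for photons and
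$\rho(s)\varphi=s\varphi s^{-1}$ for gravitons.

Take any totally null plane and any $p\in M$ not orthogonal to it. The plane has
a basis $\epsilon,q$ with $q\cdot p=0$ and $\epsilon\cdot p\neq0$. Hence
(\ref{cov}) holds for the subgroup generated by the bivector of the plane. By
continuity it holds for all $p\in M$. Such bivectors span $so(n,\C)$, because
their span is invariant under $O(n,\C)$, which acts irreducibly on bivectors.
Consequently (\ref{cov}) holds for every $s\in Spin(n,\C)$.

This group is transitive on $M$. Thus $X$ is determined by its value at any one
point $p_0$, and $X(p_0)$ commutes with $\rho(Spin(p_0^\perp))$. We count the
possibilities.

\emph{Photons.} The group $Spin(p_0^\perp)$ spans $Cl^0(p_0^\perp)$, which has
dimension $2^{n-2}$. The algebra $Cl^0$ is a free left module of rank two over
it, so the commutant in $\mathrm{End}\,Cl^0$ has dimension $2^n$. Since $X$
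commutes with $Z$, the bound is $2^{n+1}$.

\emph{Gravitons.} Under conjugation,
\begin{equation}
Cl^0=\Lambda^{even}(p_0^\perp)\oplus p_0\wedge\Lambda^{odd}(p_0^\perp)
\simeq\bigoplus_{k=0}^{n-1}\Lambda^k(\C^{n-1}). \label{branch}
\end{equation}
For $2k\neq n-1$ the summands are irreducible, and the only equivalences are
$\Lambda^k\simeq\Lambda^{n-1-k}$. For $2k=n-1$ the summand splits into two
further inequivalent irreducible parts. For both parities of $n$ the commutant
has dimension $2n$. The factor $\C^2$ multiplies this by four, giving $8n$.

\emph{Both.} Comparing the two forms of (\ref{cov}), we see that $X(p_0)$
commutes with right multiplication by $Spin(n,\C)$, hence by $Cl^0$. On each
eigenspace of $Z$ it is therefore left multiplication by an element of $Cl^0$.
This element is invariant under $Spin(p_0^\perp)$. By (\ref{branch}) the
invariants form a two-dimensional space, and the bound is $4$.

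It remains to exclude coefficients that depend on $x$. They are polynomials by
(c). A translation multiplies $L_1$ by a constant, so the space of surviving
operators is invariant under translations, and hence under differentiation of
the coefficients. If it contained a nonconstant operator, it would contain one
of the form $x^\mu X_\mu+X_0$. Here $X_0$ and $X_\mu$ have constant
coefficients, and the $X_\mu$ survive and are not all zero. The condition that
this operator be a symmetry of $L_0$ is
\[
p^\mu X_\mu(p)=0\qquad\mbox{on }M .
\]
Expand $X_\mu=\sum_a\lambda_{a\mu}E_a$ in a basis $E_a$ of the surviving
operators with constant coefficients. By (\ref{cov}) the matrices $E_a(p)$ are
linearly independent at every $p\in M$. Hence $\lambda_a\cdot p=0$ on $M$, and
all $\lambda_a$ vanish. This contradiction proves the Lemma.

\section{Completeness in generic external fields}

We consider six classes of backgrounds. The field is electromagnetic (on a
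domain of flat space, in Cartesian coordinates), gravitational ($A=0$), or both.
In each case it is either unrestricted or subject to its source-free equations:
the Maxwell equations, $Ric=0$, or the Einstein-Maxwell equations. Let $\cA$ and
$\kappa$ be the corresponding algebra and dimension from Section 3.

\medskip\noindent
{\bf Theorem 1.} \emph{Fix one of the six classes and an order $r\geq3$. There
is a polynomial $\Delta_r$ in finitely many Taylor coefficients of the
background, taken at a point in coordinates with $g=\eta$ there, which does not
vanish identically on the class and has the following property. If
$\Delta_r\neq0$ at $x_0$, then on any connected open set containing $x_0$ every
symmetry operator of order at most $r$ equals, modulo trivial operators, a
unique element of $\cA$.}
\medskip

The formal backgrounds of a class are parametrized by a vector space $H$. It
consists of power series $h=(h_{\mu\nu},a_\mu)$ of the appropriate type, with
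$h_{\mu\nu}(0)=0$, which satisfy the linearized field equations if any are
imposed. The parametrization $b(h)=(g-\eta,A)$ satisfies
\begin{equation}
b(th)=th+O(t^2), \label{param}
\end{equation}
and the Taylor coefficients of $b$ and of $h$ up to any given order are
polynomials in one another. For the unrestricted classes and the Maxwell class
we take $b(h)=h$. For the two Einstein classes $b(h)$ is constructed in Appendix
B. Being polynomial, both $b$ and the matrix $\mathcal{M}$ of (b) extend to
complex $h$.

The symmetries of $L_0$ of order at most $r$ form a finite-dimensional space. We
choose waves of the types allowed by the class one after another. As long as the
operators surviving the chosen waves form a space of dimension greater than
$\kappa$, the Lemma supplies a wave with a new vector $q$ that lowers this
dimension. We end with waves whose vectors $q_1,\dots,q_l$ are distinct and
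nonzero, and whose common survivors form a space of dimension at most $\kappa$.

Let $h_*$ be the sum of these perturbations (\ref{waves}) at $t=1$, with
$e^{iqx}$ replaced by $e^{iqx}-1$ in the gravitons. Then $h_*$ lies in the
complexification of $H$.

Suppose that all minors of $\mathcal{M}(b(h))$ of size $\dim W-\kappa$ vanish
identically on $H$. Then they vanish on the complex line $h=th_*$. The kernel of
$\mathcal{M}(b(th_*))$ in $\C[t]\otimes W$ therefore has rank greater than
$\kappa$. The quotient by this kernel is torsion-free, so the kernel is a direct
summand. Hence the values of its elements at $t=0$ span a space of dimension
greater than $\kappa$.

By (b), each element of the kernel gives a formal symmetry
$c^{(0)}+tc^{(1)}+\dots$ of the background $b(th_*)$. The first two orders in
$t$ read
\begin{equation}
\cE_0(c^{(0)})=0,\qquad \cE_0(c^{(1)})=-\cE_1(c^{(0)}). \label{orders}
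\end{equation}
By (\ref{param}), $\cE_1$ is linear in $h_*$. By (c), $c^{(0)}$ is polynomial.
The right side of the second equation is thus a sum of polynomials times
$1,e^{iq_1x},\dots,e^{iq_lx}$. The term with $e^{iq_ix}$ is the one that the
$i$th wave would produce alone. Applying (c) again, we find that $c^{(1)}$ is a
sum of the same kind. The operator $\cE_0$ has constant coefficients, so
Eq.~(\ref{orders}) holds for each exponent separately. This says that $c^{(0)}$
survives each of the $l$ waves. The $c^{(0)}$ then span a space of dimension at
most $\kappa$, a contradiction.

So some minor of size $\dim W-\kappa$ is not identically zero, and we take it as
$\Delta_r$. If $\Delta_r\neq0$ at $x_0$, the formal symmetries of order at most
$r$ at $x_0$ form a space of dimension at most $\kappa$. The elements of $\cA$
have order at most three and provide $\kappa$ independent ones, so they exhaust
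this space. Given a smooth symmetry operator, subtract the element of $\cA$ with
the same Taylor series at $x_0$ in normal form. By the linear system in (a), if
$w$ vanishes at one point of a small connected chart, it vanishes throughout the
chart. The difference is therefore trivial on the whole connected set. Theorem 1
is proved.

In the three unrestricted classes and the Maxwell class, the backgrounds with
$\Delta_r\neq0$ at a given point form an open dense set in the $C^\infty$
topology. For density one perturbs the jet at that point, by polynomial
solutions in the Maxwell case. Intersecting over all $r$ and over a countable
dense set of points, we obtain a residual set of backgrounds for which
$\cS=\cA$, in all orders, on every connected open set. For the two Einstein
classes we assert genericity order by order, in the space of finite jets. Every
such jet belongs to a local analytic solution [20].

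\section{Nonlinear symmetries and conservation laws}

A generalized symmetry is a smooth function $K$ of $x$, $\Phi$ and finitely many
derivatives of $\Phi$ such that $\cD K=0$ on all formal solutions. Two of them
are equivalent if they agree on formal solutions. Conserved currents are
functions of the same variables. They are taken modulo currents that vanish on
solutions or are identically conserved.

We use the following result ([21], Section 4.3 and Theorem 4.26). For a system
that can be put in Kovalevskaya form, such as (\ref{eq}), every conservation law
is locally equivalent to one with
\begin{equation}
\nabla_\mu J^\mu=\re(\chi,\cD\Phi), \label{char}
\end{equation}
and it is trivial if and only if its characteristic $\chi$ vanishes on
solutions. Orders of $K$ and $\chi$ are counted after the elimination
(\ref{second}).

\medskip\noindent
{\bf Theorem 2.} \emph{Let $\Delta_r\neq0$ at $x_0$. Near $x_0$, every
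generalized symmetry of order at most $r$ is equivalent to $P\Phi+\Psi$, where
$P\in\cA$ and $\Psi(x)$ is a fixed solution. Every conservation law whose
characteristic has order at most $r$ is equivalent to exactly one current}
\begin{equation}
j_P^\mu+\re(\Psi,\gamma^\mu\Phi),\qquad P\in\cA,\quad P^*=-P,\quad\cD\Psi=0 .
\end{equation}

The proof uses the linearization of $K$; for scalar equations compare [22]. The
condition $\Delta_r\neq0$ holds at all points near $x_0$. Pass to the equation
$Lu=0$. The derivatives $u_\alpha$ with $\alpha_n\leq1$ are free coordinates on
its formal solutions, and we write $K=K(x,u_\alpha)$.

Formal solutions form a vector space, so we may differentiate $LK[u+\tau v]=0$
at $\tau=0$. This shows that the linearization $K'[u]$, which is in normal form,
is a formal symmetry operator for every formal solution $u$. By Section 5 it is
a linear combination of a basis $P_a$ of $\cA$. For the lists $w$ of (a) this
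gives
\[
w(K')=\sum_a\lambda_a\,w(P_a).
\]
The vectors $w(P_a)$ are independent at each point. Hence the $\lambda_a$ are
smooth functions of $x$ and of finitely many $u_\alpha$. Both $w(K')$ and
$w(P_a)$ obey the linear system in (a), with total derivatives. So all total
derivatives of $\lambda_a$ vanish.

If $\lambda_a$ depended on some $u_\alpha$, choose one with $|\alpha|$ maximal.
The total derivative along $x^1$ would contain the free coordinate
$\partial_1u_\alpha$ with the nonzero coefficient
$\partial\lambda_a/\partial u_\alpha$. Thus $\lambda_a$ depends only on $x$, and
is then constant. With $P=\sum_a\lambda_aP_a$, the function $K-Pu$ does not
depend on $u$, and it is a solution. This proves the first statement.

For the second, the variational derivative of (\ref{char}) gives the identity
\[
\cD\chi+\chi'^{\,\dagger}\cD\Phi=0 .
\]
So $\chi$ is a generalized symmetry, and it is equivalent to $2P\Phi+\Psi$ with
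$P\in\cA$. Linearizing the identity at $\Phi=0$, we get
$\cD\chi'[0]=-\chi'[0]^\dagger\cD$. Since $\chi'[0]$ represents $2P$, it follows
that $P^*=-P$. By (\ref{green}), the current $j_P$ has the characteristic
$(P-P^*)\Phi=2P\Phi$, and $\re(\Psi,\gamma^\mu\Phi)$ has the characteristic
$\Psi$. The quoted result now gives both existence and uniqueness. Theorem 2 is
proved.

The numbers of quadratic currents in the Introduction are the dimensions of the
three groups found in Section 3.

\section{The group $O(8,8)$ of the free field}

Some genericity assumption is necessary, as the free field in four-dimensional
Minkowski space shows. On even forms the Hermitian form $(\cdot,\cdot)$ has
signature $(4,4)$. By (\ref{second}), $u$ describes sixteen real Klein-Gordon
fields with a constant kinetic matrix of signature $(8,8)$. The transformations
$u\to Su$, $z\to z$ with $S\in O(8,8)$ therefore preserve the action. In the
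original variables they contain first derivatives. The operators $R_a$ with odd
$a$ act on $u$ with a derivative, so this group does not contain the $U(2,2)$ of
[5]. Its existence is an elementary observation. We show that its dimension
cannot be exceeded.

\medskip\noindent
{\bf Theorem 3.} \emph{Let $\mathfrak{s}\subset\cS$ be a finite-dimensional
semisimple Lie algebra of symmetries of the free action that commute with
translations, of any order. Then its complexification embeds in $so(16,\C)$. In
particular $\dim\mathfrak{s}\leq120$, with equality for $so(8,8)$.}
\medskip

In a complex orthonormal basis, the elements of $\mathfrak{s}_\C$ are polynomial
$16\times16$ matrices on $M$ with $X(-p)^T=-X(p)$. Evaluation at $p$ gives a
representation $\sigma_p$. The multiplicities of its irreducible constituents
are continuous in $p$, and $M$ is connected. So all $\sigma_p$ are equivalent,
and hence faithful. Since $\sigma_{-p}$ is dual to $\sigma_p$, they are
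self-dual.

Let $U$ be an irreducible constituent with an invariant symplectic form, and let
$k$ be its multiplicity. The spaces $\mathrm{Hom}_{\mathfrak{s}}(U,\sigma_p)$
form a vector bundle of rank $k$. The symmetric pairing of $\sigma_p$ with
$\sigma_{-p}$ induces a nondegenerate pairing $B(p)$ of the fibres at $p$ and
$-p$, with $B(-p)=-B(p)^T$. The quadric $M$ contains a sphere $S^3$ on which
$p\to-p$ is the antipodal map, and complex vector bundles on $S^3$ are trivial.
We obtain a continuous function $\det B:S^3\to\C^\times$ with
$\det B(-p)=(-1)^k\det B(p)$. By the Borsuk-Ulam theorem $k$ is even. A
self-dual representation whose symplectic constituents all have even
multiplicity is orthogonal. Theorem 3 is proved.

\section{Conclusion}

In a generic electromagnetic field, the group $U(2,2)$ and its sixteen currents,
together with the superposition principle, account for all local symmetries and
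conservation laws of the massive Dirac-K\"ahler field. In a generic
gravitational field their place is taken by $O(2,2)\times O(2,2)$ and twelve
currents, and no local symmetry mixes spin $0$ with spin $1$.

It follows that no invertible complex-linear differential substitution, of any
order, turns the equation in a generic four-dimensional gravitational field into
four copies of one equation. Such a substitution would embed $M_4(\C)$ in the
complex-linear part $M_2(\C)\oplus M_2(\C)$ of $\cA_{gr}$. This extends the
known failure of the algebraic splitting [7-10]. Theorem 1 also applies to the
direct summands of the equation. For even $n$, the massive Dirac equation in a
generic electromagnetic field has no symmetry operators except constants. In a
generic metric, a nontrivial differential operator maps $k$-form Proca fields to
$l$-form Proca fields of the same mass only if $l=k$ or $l=n-1-k$.

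We have not treated the massless equation, or dimensions below four, where the
waves (\ref{waves}) do not exist. Special backgrounds, such as those with
isometries, have further symmetries and are not classified here.

\begin{center}
{\bf APPENDIX A}
\end{center}

We prove properties (a)-(c) of Section 2. Write $\xi$ for $\partial$ in
(\ref{normal}). We have $LP=PL+[L,P]$, and the leading part of $L$ is scalar.
Reduction to normal form does not differentiate the coefficients $c$. Hence the
part of $\cE(c)$ of order $j+1$ is
\begin{equation}
Tc_j+(\mbox{terms with undifferentiated }c_j)
+(\mbox{terms with }c_i,\ i>j). \label{triangular}
\end{equation}
In the last group the $c_i$ are differentiated at most twice, and
\[
Tc_j=2g^{\mu\nu}\xi_\mu\frac{\partial c_j}{\partial x^\nu}
\quad\mbox{modulo}\quad g^{\mu\nu}\xi_\mu\xi_\nu .
\]
This is the conformal Killing operator, which is known to be of finite type
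(see, e.g., [23]). The short argument is as follows. Freeze $g$ at a point. The
symbol $T(\zeta)$ is multiplication by $2\zeta\cdot\xi$ in the integral domain
$\C[\xi]/(\xi^2)$, so it is injective for every complex $\zeta\neq0$. By the
Nullstellensatz, all monomials $\zeta^\alpha$ of degree $k\geq k_0$ lie in the
ideal of its maximal minors. Cramer's rule then gives
\begin{equation}
\zeta^\alpha\cdot1=B_\alpha(\zeta)T(\zeta),\qquad|\alpha|=k\geq k_0,
\label{cramer}
\end{equation}
with $B_\alpha$ homogeneous of degree $k-1$. One $k_0$ serves for all $j\leq r$.
It does not depend on $g$, since all complex metrics are linearly equivalent.

Differentiate (\ref{triangular}) $k-1$ times, with $k\geq k_0$. By
(\ref{cramer}), the derivatives of $c_j$ of order $k$ enter through an injective
linear map. This map has a left inverse that is smooth in $x$. At the origin the
map does not depend on the background. We can thus express the $k$th derivatives
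of $c_j$ through lower derivatives of $c_j$ and derivatives of order at most
$k+1$ of the $c_i$ with $i>j$.

Give the $l$th derivatives of $c_i$ the weight $l-2i$. Then every derivative of
weight at least $k_0$ is expressed through derivatives of smaller weight. Let
$w$ be the finite list of derivatives of weight less than $k_0$. Induction on
the weight proves (a).

At the origin, the same induction expresses all Taylor coefficients of $c$
linearly in $w(0)$. The coefficients of these expressions are polynomials in the
Taylor coefficients of the background. Indeed, the only divisions and square
roots involve series with constant leading terms fixed by $g(0)=\eta$.
Substituting into all Taylor coefficients of $\cE(c)=0$ gives
$\mathcal{M}w(0)=0$ and proves (b).

In the empty background the middle group in (\ref{triangular}) is absent and all
coefficients are constant. Suppose that $\cE_0(c)$ and the $c_i$ with $i>j$ have
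the form described in (c). Then $Tc_j$ has this form. By (\ref{cramer}) so do
all derivatives of $c_j$ of order $k_0$, and by integration so does $c_j$.
Descending induction on $j$ proves (c).

\begin{center}
{\bf APPENDIX B}
\end{center}

We construct the parametrization (\ref{param}) for the Einstein-Maxwell
equations. The Ricci-flat case is obtained by putting $A=0$. The solvability of
the recursion is the formal integrability of these equations [20], and we
include a direct argument.

Expand $b=(g-\eta,A)$ in homogeneous polynomials $b_k$. Write the field
equations as the vanishing of the Einstein tensor minus the Maxwell stress
tensor, and of $\nabla^\mu F_{\mu\nu}$. Their part of degree $k-2$ is
\begin{equation}
\ell(b_k)+N_k(b_1,\dots,b_{k-1})=0 . \label{recursion}
\end{equation}
Here $\ell$ is the linearized operator, and $N_k$ is a polynomial without
constant or linear terms. If the equations hold in lower degrees, the Bianchi
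identities show that both components of $N_k$ have zero flat divergence.

Every divergence-free homogeneous source $J$, a vector or a symmetric tensor, is
in the image of $\ell$. To see this, solve $\Box y=J$ in homogeneous
polynomials. Then $\mathrm{div}\,y$ is harmonic. Homogeneous harmonic
polynomials are dual to the graded parts of $\R[\xi]/(\xi^2)$. Under this
duality the divergence becomes symmetrized multiplication by $\xi$, which is
injective because the ring is an integral domain. So the divergence maps
harmonic tensors onto harmonic tensors of one lower rank, and we can correct $y$
to have $\mathrm{div}\,y=0$. In the vector case $A=y$ solves the linearized
Maxwell equations with source $J$. In the tensor case the metric perturbation
whose trace reverse is $-2y$ solves the linearized Einstein equations with
source $J$.

Choose linear maps $I_k$ that are right inverses of $\ell$ on divergence-free
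sources. The general solution of (\ref{recursion}) is
\[
b_0=h_0,\qquad b_1=h_1,\qquad
b_k=h_k-I_kN_k(b_1,\dots,b_{k-1}),\qquad\ell(h_k)=0 .
\]
This map is triangular and polynomial, has a polynomial inverse, and satisfies
(\ref{param}).

\end{document}
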